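\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{ofc}{Odd Factor Conjecture}

\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\uO}{\mathbf{O}}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Nr}{Nr}

\title[The Odd Factor Conjecture]{The Odd Factor Conjecture for
Compositions of Quadratic Forms}
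\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shapiro's Odd Factor Conjecture predicts that if a tensor product
$\alpha\otimes\delta$ of quadratic forms admits a composition with a form
$\sigma$ and $\dim\delta$ is odd, then $\alpha$ admits a composition with
$\sigma$. We prove this when $\dim\sigma\leq 5$ and give counterexamples in
every larger dimension. For general $(s,t)$-families of similarities, we
show that the conjecture holds over all fields if and only if $s+t\leq 5$
and $\min\{s,t\}\leq 1$. There are counterexamples in every characteristic
other than $2$ and for every prescribed $\delta$ of odd dimension at least
$3$, with $\alpha$ a Pfister form and with $\alpha\otimes\delta$
anisotropic whenever $\delta$ is. Up to Witt equivalence, the conjecture
holds for all $s$ and $t$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\sigma$ and $q$ be quadratic forms over a field $F$ of characteristic
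not $2$, and assume that $\sigma$ represents $1$. One says that $q$
\emph{admits a composition} with $\sigma$ if
\[
q(x\cdot y)=\sigma(x)\,q(y)
\]
for a suitable bilinear product $x\cdot y$. The theorem of Hurwitz and
Radon determines the dimensions in which such formulas occur. The problem
of deciding which \emph{forms} occur is more delicate. It was studied
systematically by Shapiro \cite{Sh77}, and it is the subject of the first
part of his book \cite{Sh00}.

Shapiro works with pairs of forms
\begin{equation}\label{EQ:pair}
\sigma=\qf{1,c_1,\dots,c_{s-1}},\qquad \tau=\qf{c_s,\dots,c_n},
\end{equation}
where $s\geq 1$, $t\geq 0$ and $n=s+t-1$. We call $(\sigma,\tau)$ an
\emph{$(s,t)$-pair}. Put $\veps_i=-1$ for $i<s$ and $\veps_i=1$ for
$i\geq s$. The notation
\[
(\sigma,\tau)<\Sim(q)
\]
means that the space underlying $q$ has endomorphisms $f_1,\dots,f_n$ with
\begin{equation}\label{EQ:Hurwitz}
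f_i^*=\veps_if_i,\qquad f_i^2=\veps_ic_i,\qquad
f_if_j=-f_jf_i\quad(i\neq j),
\end{equation}
where $*$ is the adjoint involution of $q$. The similarities
$1,f_1,\dots,f_n$ are then said to form an \emph{$(s,t)$-family}. When
$t=0$, these are Hurwitz's matrix equations, and they can be solved exactly
when $q$ admits a composition with $\sigma$; see
\cite[Chapters~1 and~2]{Sh00}.

Two conjectures of Shapiro concern the interaction of these families with
tensor products. The Pfister Factor Conjecture was proved by Becher
\cite{Be08}. The other, for which we refer to \cite{Sh77,Sh00}, is the
counterpart for forms of the fact that the Hurwitz--Radon bound ignores the
odd part of $\dim q$.

\begin{ofc}
Let $\alpha$ and $\delta$ be quadratic forms over $F$ with $\dim\delta$
odd. If $(\sigma,\tau)<\Sim(\alpha\otimes\delta)$, then
$(\sigma,\tau)<\Sim(\alpha)$.
\end{ofc}

We settle this conjecture for every value of $(s,t)$.

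\subsection*{The Main Results}

Call $(s,t)$ \emph{small} if $s+t\leq 5$ and $\min\{s,t\}\leq 1$.

\begin{mainthm}\label{TH:A}
The Odd Factor Conjecture holds for all $(s,t)$-pairs over all fields of
characteristic not $2$ if and only if $(s,t)$ is small. In particular, it
holds for compositions with all $s$-dimensional forms if and only if
$s\leq 5$.
\end{mainthm}

For example, over the rational function field $\Q(y,z)$, let
\[
\sigma=\qf{1,7,y,y,y,17y}\qquad\text{and}\qquad
\alpha=8\times\qf{1,y,z,yz}.
\]
Then $\alpha\otimes\qf{1,1,-1}$ admits a composition with $\sigma$, but
$\alpha$ does not (Example~\ref{EX:six}). For $(2,2)$-pairs, the conjecture
fails already over $\Q(z)$ (Example~\ref{EX:two-two}).

In these examples $\alpha\otimes\delta$ is isotropic. Our second theorem
shows that the conjecture cannot be repaired by requiring the forms to be
anisotropic or definite, by restricting $\delta$, or by requiring
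$\dim\alpha$ to be divisible by a large power of $2$.

\begin{mainthm}\label{TH:B}
Suppose that $(s,t)$ is not small and let $r\geq s+t-1$. Let $k$ be a field
of characteristic not $2$ and let $\delta$ be a quadratic form over $k$ of
odd dimension at least $3$. Then there are a finitely generated extension
$E/k$, an $(s,t)$-pair $(\sigma,\tau)$ over $E$ and an anisotropic $r$-fold
Pfister form $\alpha$ over $E$ such that:
\begin{enumerate}[label=(\roman*)]
\item $(\sigma,\tau)<\Sim(\alpha\otimes\delta_E)$, but
$(\sigma,\tau)\not<\Sim(\alpha)$.
\item If $\delta$ is anisotropic, then so is $\alpha\otimes\delta_E$.
\item Every ordering of $k$ extends to an ordering of $E$ at which
$\sigma$, $\tau$ and $\alpha$ are positive definite.
\end{enumerate}
\end{mainthm}

Thus, a positive definite form $\alpha\perp\alpha\perp\alpha$ can admit a
composition which $\alpha$ does not admit.

\medskip

The earlier results known to us are all affirmative. When $t=0$ and
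$s\leq 3$, admitting a composition with $\sigma$ amounts to being divisible
by a certain Pfister form, and the conjecture follows from the work of
Wadsworth and Shapiro \cite{WS77} on multiples of Pfister forms. Further
families of low dimension, and special fields such as global fields, are
treated in \cite{Sh77,Sh00}. Several cases of the affirmative half of
Theorem~\ref{TH:A} are therefore not new; we give one proof for all small
$(s,t)$. A different question from \cite{Sh00}, about tensor decompositions
of adjoint involutions, was answered negatively by Lewis, Mahmoudi, Tignol
and Villa \cite{LMTV06}.

As in \cite[Chapters~4 and~5]{Sh00}, we view a solution of
\eqref{EQ:Hurwitz} as a module over a Clifford algebra with involution $C$,
and we use trace forms to produce such modules. The two halves of
Theorem~\ref{TH:A} correspond to a dichotomy in $C$. If $(s,t)$ is small,
then every symmetric element of trace zero has a scalar square. This lets
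us pass from a module to its anisotropic part. Otherwise, $C$ contains a
biquadratic algebra of symmetric elements, and Scharlau's transfer from
that algebra yields a module whose anisotropic part can be too small to be
a module. The counterexamples are generic sums of copies of this
anisotropic part.

\subsection*{Additional Results}

For every pair $(\sigma,\tau)$, the conjecture is true up to Witt
equivalence: if $(\sigma,\tau)<\Sim(\alpha\otimes\delta)$ and $\dim\delta$
is odd, then $(\sigma,\tau)<\Sim(\alpha')$ for some $\alpha'$ in the Witt
class of $\alpha$ (Theorem~\ref{TH:stable}).

When $(s,t)$ is small, we describe the forms $q$ with
$(\sigma,\tau)<\Sim(q)$ in terms of their Witt class and Witt index
(Theorem~\ref{TH:criterion}), and show that this relation descends along
field extensions of odd degree (Corollary~\ref{CR:descent}). We do not
decide whether such descent holds for the remaining $(s,t)$.

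\subsection*{Outline}

Section~\ref{sec:modules} introduces the algebra $C$ and establishes the
dichotomy. Section~\ref{sec:stable} treats the conjecture up to Witt
equivalence, and Section~\ref{sec:small} proves it for small $(s,t)$. The
basic counterexamples are built in Section~\ref{sec:counter}. In
Section~\ref{sec:proof} we adapt them to an arbitrary odd factor and deduce
Theorems~\ref{TH:A} and~\ref{TH:B}.

\section*{Notation and Conventions}

All fields have characteristic different from $2$. A \emph{form} is a
nondegenerate quadratic form on a finite-dimensional vector space, possibly
the zero space. We identify a form $q$ with the symmetric bilinear form $b$
for which $q(x)=b(x,x)$. The anisotropic part of $q$ is $q_\an$, and its
class in the Witt ring $W(F)$ is $[q]$. We write $m\times q$ for the
orthogonal sum of $m$ copies of $q$, and $m\HH$ for $m\times\qf{1,-1}$. An
$r$-fold Pfister form is a product $\qf{1,a_1}\otimes\dots\otimes\qf{1,a_r}$.

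We use the following form of Springer's theorem \cite[VI.\S1]{Lam05}. Let
$K$ be a discretely valued field with uniformizer $z$ and residue
characteristic not $2$, and let $\vphi_0,\vphi_1$ be diagonal forms whose
entries are units. If the reductions of $\vphi_0$ and $\vphi_1$ are
anisotropic, then $\vphi_0\perp z\vphi_1$ is anisotropic.

Unless stated otherwise, $(\sigma,\tau)$ is an $(s,t)$-pair over a field
$F$, written as in \eqref{EQ:pair}. A form $q$ over an extension $K$ of $F$
is called \emph{admissible} if $(\sigma_K,\tau_K)<\Sim(q)$. Orthogonal sums
and scalar multiples of admissible forms are admissible, and admissible
forms stay admissible under field extensions.

\section{Quadratic Modules Over Clifford Algebras}
\label{sec:modules}

\subsection{The Clifford Algebra of a Pair}

Let $C$ be the $F$-algebra with generators $e_1,\dots,e_n$ and relations
\[
e_i^2=\veps_ic_i,\qquad e_ie_j=-e_je_i\quad(i\neq j).
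\]
It carries an $F$-linear involution $x\mapsto\bar x$ with
$\bar e_i=\veps_ie_i$. Being a Clifford algebra, $C$ has dimension $2^n$
and is either simple or the product of two isomorphic simple algebras
\cite[V.\S2]{Lam05}. In particular, $C$ is semisimple, and the dimension of
every simple $C$-module is a power of $2$.

For $I=\{i_1<\dots<i_m\}\subseteq\{1,\dots,n\}$, put
$e_I=e_{i_1}\cdots e_{i_m}$ and $c_I=c_{i_1}\cdots c_{i_m}$. The
\emph{monomials} $e_I$ form a basis of $C$. We regard the subsets of
$\{1,\dots,n\}$ as a vector space over $\Z/2\Z$, with $I+J$ denoting the
symmetric difference. The defining relations give
\begin{equation}\label{EQ:monomials}
e_Ie_J\in F^\times e_{I+J},\qquad
e_Ie_J=(-1)^{|I||J|-|I\cap J|}e_Je_I,\qquad
\bar e_Ie_I=e_I\bar e_I=c_I.
\end{equation}
If $I$ has $m$ elements, $p$ of which are smaller than $s$, then
\begin{equation}\label{EQ:sign}
\bar e_I=(-1)^{p+m(m-1)/2}e_I.
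\end{equation}

Let $\ell:C\to F$ be the linear map with $\ell(1)=1$ and $\ell(e_I)=0$ for
$I\neq\emptyset$. By \eqref{EQ:monomials} and \eqref{EQ:sign}, we have
$\ell(xy)=\ell(yx)$ and $\ell(\bar x)=\ell(x)$, and the pairing
$(x,y)\mapsto\ell(xy)$ is nondegenerate.

\subsection{Quadratic Modules and Trace Forms}

A \emph{quadratic module} is a right $C$-module $V$ together with a form
$b$ on the $F$-vector space $V$ such that
\[
b(xc,y)=b(x,y\bar c)\qquad(x,y\in V,\ c\in C).
\]
Setting $f_i(x)=xe_i$ turns this structure into a solution of
\eqref{EQ:Hurwitz}, and conversely. Thus, the admissible forms are the
forms underlying quadratic modules. The orthogonal complement of a
submodule is again a submodule.

An element $a\in C$ is \emph{symmetric} if $\bar a=a$. For a symmetric unit
$a$, the \emph{trace form}
\[
T_a(x,y)=\ell(\bar xay)\qquad(x,y\in C)
\]
makes $C$ into a quadratic module. Hence $T_a$ is admissible. Note that
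$\lambda T_a=T_{\lambda a}$ for $\lambda\in F^\times$ and that
\begin{equation}\label{EQ:T-one}
T_1\cong\qf{1,c_1}\otimes\dots\otimes\qf{1,c_n}.
\end{equation}

\begin{lem}\label{LM:length}
Let $(V,b)$ be a quadratic module and let $x\in V$. There is a symmetric
$a\in C$ such that $b(xc,xd)=\ell(\bar cad)$ for all $c,d\in C$.
\end{lem}

\begin{proof}
There is a unique $a\in C$ with $\ell(ac)=b(x,xc)$ for all $c\in C$. Since
\[
\ell(\bar ac)=\ell(a\bar c)=b(x,x\bar c)=b(xc,x)=\ell(ac),
\]
it is symmetric. Moreover,
$b(xc,xd)=b(x,xd\bar c)=\ell(ad\bar c)=\ell(\bar cad)$.
\end{proof}

\subsection{Symmetric Monomials}

\begin{lem}\label{LM:dichotomy}
The symmetric monomials other than $1$ anticommute pairwise if and only if
$(s,t)$ is small.
\end{lem}

\begin{proof}
We use \eqref{EQ:monomials} and \eqref{EQ:sign} throughout. The property in
question depends only on $(s,t)$, and it is preserved when $s$ or $t$ is
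decreased. Under the componentwise order, the maximal small values of
$(s,t)$ are $(5,0)$, $(4,1)$ and $(1,4)$. In these cases, the symmetric
monomials other than $1$ are
\[
\begin{array}{c|l}
(5,0) & e_1e_2e_3,\ e_1e_2e_4,\ e_1e_3e_4,\ e_2e_3e_4,\ e_1e_2e_3e_4\\
(4,1) & e_4,\ e_1e_4,\ e_2e_4,\ e_3e_4,\ e_1e_2e_3\\
(1,4) & e_1,\ e_2,\ e_3,\ e_4,\ e_1e_2e_3e_4
\end{array}
\]
and the entries of each row anticommute pairwise.

The minimal values of $(s,t)$ which are not small are listed below, each
with two commuting symmetric monomials.
\[
\begin{array}{c|l}
(2,2) & e_1e_2,\ e_3\\
(6,0) & e_1e_2e_3,\ e_1e_4e_5\\
(5,1) & e_1e_2e_3e_4,\ e_5\\
(1,5) & e_1e_2e_3e_4,\ e_5
\end{array}
\]
This proves the lemma.
\end{proof}

\section{Odd Factors up to Witt Equivalence}
\label{sec:stable}

The Witt classes of the admissible forms over $F$ constitute an ideal of
$W(F)$, which we denote by $\calI$.

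\begin{thm}\label{TH:stable}
Let $\alpha$ and $\delta$ be forms over $F$ with $\dim\delta$ odd. If
$[\alpha\otimes\delta]\in\calI$, then $[\alpha]\in\calI$.
\end{thm}

\begin{proof}
Write $\delta=\qf{d_1,\dots,d_m}$. As observed by Lewis \cite{Le87}, we
have
\[
\prod_{j=0}^m\bigl([\delta]-m+2j\bigr)=0
\]
in $W(F)$. Indeed, $[\delta]$ is the image of the sum of the $m$ standard
generators under a ring homomorphism $\Z[(\Z/2\Z)^m]\to W(F)$, and in the
group ring the identity can be checked on characters. Since $m$ is odd,
expanding the product shows that $[\delta]$ divides an odd integer $h$ in
$W(F)$. Therefore, $h[\alpha]\in\calI$.

If $q$ is admissible, then the map $f_i$ of \eqref{EQ:Hurwitz} satisfies
$f_i^*f_i=c_i$, so $c_iq\cong q$. By \eqref{EQ:T-one}, it follows that
$[T_1]-2^n$ annihilates $\calI$. In particular,
\[
h\cdot\bigl([T_1]-2^n\bigr)[\alpha]=0.
\]
By a theorem of Pfister, $W(F)$ has no nonzero elements of odd additive
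order \cite[VIII.\S3]{Lam05}. Thus, $2^n[\alpha]=[T_1][\alpha]\in\calI$. As
$h$ and $2^n$ are coprime, $[\alpha]\in\calI$.
\end{proof}

\section{The Small Case}
\label{sec:small}

Throughout this section, $(s,t)$ is small. Let $P$ be the span of the
symmetric monomials other than $1$. By \eqref{EQ:sign},
\[
P=\{a\in C\,:\,\bar a=a,\ \ell(a)=0\}.
\]
Lemma~\ref{LM:dichotomy} shows that $a\mapsto a^2$ is a nondegenerate
quadratic form $P\to F$. Two elements of $P$ are orthogonal for this form
if and only if they anticommute.

\subsection{Splitting Off Hyperbolic Forms}

The next lemma uses a decomposition $C=B\oplus aB$. The same computation
shows that consecutive maps compose to zero in the exact sequences of Witt
groups of \cite{GM05} and \cite[\S3]{Fi23}.

\begin{lem}\label{LM:trace-hyperbolic}
If $a\in P$ and $a^2\neq 0$, then $T_a$ is hyperbolic.
\end{lem}

\begin{proof}
We claim that $C$ has an $F$-automorphism $\phi$ of order $2$ which
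commutes with the involution, preserves $\ell$ and sends $a$ to $-a$. If
$\dim P=1$, then $a$ is a scalar multiple of a monomial $e_I$, and we let
$\phi$ change the sign of one generator $e_i$ with $i\in I$. If
$\dim P\geq 2$, choose $a'\in P$ orthogonal to $a$ with $a'^2\neq 0$, and
let $\phi$ be conjugation by $a'$. This works because $a'$ is symmetric and
$a'^2\in F^\times$.

Let $B$ be the algebra of $\phi$-fixed elements. The $(-1)$-eigenspace of
$\phi$ is $aB$, so $\dim B=\frac12\dim C$, and $\ell$ vanishes on $aB$. For
$x,y\in B$, the element $\bar xay$ lies in this eigenspace. Thus, $B$ is
totally isotropic for $T_a$.
\end{proof}

\begin{prp}\label{PR:splitting}
Let $(V,b)$ be a quadratic module such that $b$ is isotropic. Then $V$ has
a nonzero submodule $U$ such that $b|_U$ is nondegenerate and hyperbolic,
and $\dim U$ is a power of $2$.
\end{prp}

\begin{proof}
Suppose first that $V$ has a nonzero totally isotropic submodule. Then it
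has a simple one, say $S$. Choose a submodule $S'$ with
$V=S^\perp\oplus S'$. The form $b$ pairs $S$ and $S'$ perfectly, so
$U=S\oplus S'$ is nondegenerate and hyperbolic, of dimension $2\dim S$.

Now suppose that $V$ has no such submodule. Choose $x\neq 0$ with
$b(x,x)=0$ and let $a$ be as in Lemma~\ref{LM:length}. Then
$\ell(a)=b(x,x)=0$, so $a\in P$. Also, $a\neq 0$ because $xC$ is not
totally isotropic.

If $a^2\neq 0$, then $a$ is a unit, and $c\mapsto xc$ is an isometry from
$T_a$ onto $xC$; it is injective because $T_a$ is nondegenerate. By
Lemma~\ref{LM:trace-hyperbolic}, we can take $U=xC$.

If $a^2=0$, then $a$ lies in a hyperbolic plane of $P$, so there is
$a'\in P$ with $a'^2=0$ and $aa'+a'a=1$. The element $g=aa'$ satisfies
$g+\bar g=1$ and $g\bar g=\bar gg=0$. Let $U$ be any simple submodule of
$V$. The submodule $U\cap U^\perp$ is totally isotropic and hence zero, so
$b|_U$ is nondegenerate. Furthermore, $U$ is the sum of the totally
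isotropic subspaces $Ug$ and $U\bar g$, so $b|_U$ is hyperbolic.
\end{proof}

\subsection{The Admissible Forms}

Let $\nu$ be the least power of $2$ which is the dimension of an admissible
hyperbolic form over $F$. It exists because $T_1\perp-T_1$ is admissible.

\begin{thm}\label{TH:criterion}
Suppose that $(s,t)$ is small. A form $q$ over $F$ is admissible if and
only if $[q]\in\calI$ and $\nu$ divides $\dim q-\dim q_\an$.
\end{thm}

\begin{proof}
Let $q$ be admissible. By applying Proposition~\ref{PR:splitting}
repeatedly and passing to orthogonal complements, we write $q$ as the sum
of an admissible anisotropic form and of admissible hyperbolic forms whose
dimensions are powers of $2$. Each of these powers is divisible by $\nu$.
Thus, $q_\an$ is admissible and $\nu$ divides $\dim q-\dim q_\an$.

Conversely, if $[q]\in\calI$, then $q_\an$ is the anisotropic part of an
admissible form, so it is admissible by the previous paragraph. If
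moreover $\nu$ divides $\dim q-\dim q_\an$, then $q$ is the sum of $q_\an$
and copies of the $\nu$-dimensional hyperbolic form. Hence $q$ is
admissible.
\end{proof}

\begin{thm}\label{TH:small}
If $(s,t)$ is small, then the Odd Factor Conjecture holds for all
$(s,t)$-pairs.
\end{thm}

\begin{proof}
Suppose that $\alpha\otimes\delta$ is admissible and $\dim\delta$ is odd.
By Theorem~\ref{TH:stable}, we have $[\alpha]\in\calI$. By
Theorem~\ref{TH:criterion}, the form $\alpha_\an$ is admissible, and hence
so is $\alpha_\an\otimes\delta$. The admissible forms $\alpha\otimes\delta$
and $\alpha_\an\otimes\delta$ have the same anisotropic part, so their
dimensions are congruent modulo $\nu$. Since $\dim\delta$ is odd and $\nu$
is a power of $2$, we get $\dim\alpha\equiv\dim\alpha_\an\pmod\nu$. One
more application of Theorem~\ref{TH:criterion} shows that $\alpha$ is
admissible.
\end{proof}

\begin{cor}\label{CR:descent}
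Suppose that $(s,t)$ is small. Let $q$ be a form over $F$ and let $L/F$ be
a field extension of odd degree. If $q_L$ is admissible, then so is $q$.
\end{cor}

\begin{proof}
Let $(V,b)$ be a quadratic module over $C\otimes_FL$ with underlying form
$q_L$, and let $\lambda:L\to F$ be a nonzero $F$-linear map. Then
$(V,\lambda\circ b)$ is a quadratic module over $C$. Its underlying form is
$q\otimes\delta$, where $\delta$ is the form $(x,y)\mapsto\lambda(xy)$ on
$L$. Since $\dim\delta=[L:F]$, Theorem~\ref{TH:small} applies.
\end{proof}

\section{Construction of Counterexamples}
\label{sec:counter}

From now on, $(s,t)$ is not small.

\begin{notation}\label{NT:biquadratic}
By Lemma~\ref{LM:dichotomy}, there are distinct nonempty sets $I_1$, $I_2$
such that $e_{I_1}$ and $e_{I_2}$ are symmetric and commute. Complete them
to a basis $I_1,\dots,I_n$ of the space of subsets of $\{1,\dots,n\}$.
Choose $w_j\in F^\times e_{I_j}$ and put $y_j=\bar w_jw_j\in F^\times$.
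Then $w_j^2=\pm y_j$, and the sign is $+$ for $j=1,2$. We write
\[
M=F[w_1,w_2]=F[w_1]\otimes_FF[w_2],\qquad
\pi=\qf{1,y_3}\otimes\dots\otimes\qf{1,y_n}.
\]
The algebra $M$ is \'etale of dimension $4$ and consists of symmetric
elements. The form $\pi$ has dimension $2^{n-2}$.
\end{notation}

\subsection{Some Trace Forms}

Part (ii) of the following lemma rests on Scharlau's computation of the
transfer along a simple extension; cf.\ \cite[VII.\S2]{Lam05}.

\begin{lem}\label{LM:trace-forms}
With Notation~\ref{NT:biquadratic}, each of the following forms is
isometric to $T_a$ for some $a\in M^\times$:
\begin{enumerate}[label=(\roman*)]
\item $2^{n-1}\HH$;
\item $(\pi\otimes\qf{1,-\Nr_{M/F}(\theta)})\perp 2^{n-2}\HH$, where
$\theta\in M^\times$ and $M=F[\theta]$;
\item $\pi\otimes\qf{1,-d_1}\otimes\qf{1,-d_2}$, where $d_j\in F^\times$ is
a norm from $F[w_j]$ for $j=1,2$.
\end{enumerate}
\end{lem}

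\begin{proof}
For $a\in M$, let $t_a$ be the bilinear form $(x,x')\mapsto\ell(axx')$ on
$M$. It is nondegenerate if and only if $a\in M^\times$, and we claim that
in this case
\begin{equation}\label{EQ:factorization}
T_a\cong\pi\otimes t_a.
\end{equation}
For $J\subseteq\{3,\dots,n\}$, let $w_J$ be the product of the $w_j$ with
$j\in J$, taken in increasing order. Then $C=\bigoplus_JMw_J$, and for
$x,x'\in M$, we have
\[
T_a(xw_J,x'w_{J'})=\ell(\bar w_Jxax'w_{J'})=\ell(axx'w_{J'}\bar w_J).
\]
If $J\neq J'$, this vanishes, because $Mw_{J'}\bar w_J$ is spanned by
monomials other than $1$. If $J=J'$, it equals
$(\prod_{j\in J}y_j)\,t_a(x,x')$. This proves \eqref{EQ:factorization}.

(i) Take $a=w_1$. The plane $F[w_2]$ is totally isotropic for $t_a$, so
$t_a\cong 2\HH$.

(ii) Put $N=\Nr_{M/F}(\theta)$. Let $\lambda:M\to F$ be the linear map with
$\lambda(1)=1$ and $\lambda(\theta^i)=0$ for $i=1,2,3$. The minimal
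polynomial of $\theta$ has constant term $N$, so $\lambda(\theta^4)=-N$.
Since $t_1$ is nondegenerate, there is $a\in M$ with $\lambda(x)=\ell(ax)$
for all $x\in M$. The Gram matrix of $t_a$ in the basis
$1,\theta,\theta^2,\theta^3$ has the shape
\[
\begin{bmatrix}
1&0&0&0\\
0&0&0&-N\\
0&0&-N&*\\
0&-N&*&*
\end{bmatrix}.
\]
Thus, $a\in M^\times$ and $t_a\cong\qf{1,-N}\perp\HH$.

(iii) For $j=1,2$, choose $a_j\in F[w_j]^\times$ such that $w_ja_j$ has
norm $d_j$. The binary form $(x,x')\mapsto\ell(a_jxx')$ on $F[w_j]$ has
determinant $y_j\Nr_{F[w_j]/F}(a_j)=-d_j$, so it is similar to
$\qf{1,-d_j}$. The tensor product of these two binary forms is
$t_{a_1a_2}$. We can therefore take $a$ to be a scalar multiple of
$a_1a_2$.
\end{proof}

\subsection{Generic Sums}

\begin{lem}\label{LM:residue}
Let $\vphi_0$ and $\vphi_1$ be anisotropic forms over an extension $K$ of
$F$, where $\vphi_1$ may be the zero form. If $q=\vphi_0\perp z\vphi_1$ is
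admissible over $K(\!(z)\!)$, then $\vphi_0$ is admissible over $K$.
\end{lem}

\begin{proof}
Let $V_i$ be the space underlying $\vphi_i$, and let $v$ denote the
$z$-adic order of a Laurent series. Since $\vphi_0$ and $\vphi_1$ are
anisotropic, a vector $x=(x_0,x_1)$ in
$V_0(\!(z)\!)\oplus V_1(\!(z)\!)$ satisfies
\[
v(q(x))=\min\{2v(x_0),\,2v(x_1)+1\}.
\]
Consequently,
\begin{align*}
\Lambda&:=\{x\,:\,v(q(x))\geq 0\}=V_0[[z]]\oplus V_1[[z]],\\
\Lambda'&:=\{x\,:\,v(q(x))\geq 1\}=zV_0[[z]]\oplus V_1[[z]].
\end{align*}
Modulo $z$, the bilinear form of $q$ induces the form $\vphi_0$ on
$\Lambda/\Lambda'=V_0$. Let $f_1,\dots,f_n$ satisfy \eqref{EQ:Hurwitz} for
$q$. Then $q(f_ix)=c_iq(x)$ and $v(c_i)=0$, so each $f_i$ preserves
$\Lambda$ and $\Lambda'$. The induced endomorphisms of $V_0$ satisfy
\eqref{EQ:Hurwitz} for $\vphi_0$.
\end{proof}

\begin{prp}\label{PR:counterexample}
With Notation~\ref{NT:biquadratic}, let $\theta\in M^\times$ satisfy
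$M=F[\theta]$, and put
\[
\rho=\pi\otimes\qf{1,-\Nr_{M/F}(\theta)}.
\]
Suppose that $C$ is a division algebra and $\rho$ is anisotropic. Then the
$n$-fold Pfister form $\alpha=\rho\otimes\qf{1,z}$ over $F(z)$ has the
following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $m\geq 1$, the form $\alpha\otimes(\qf{1}\perp m\HH)$ is
an orthogonal sum of $2m+1$ trace forms over $F(z)$. In particular, it is
admissible.
\item For every $d\geq 0$, the form $\alpha$ is anisotropic and not
admissible over the field $F(\!(z)\!)(\!(x_1)\!)\cdots(\!(x_d)\!)$. In
particular, it is not admissible over $F(z)$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Put $\rho'=\rho\perp 2^{n-2}\HH$. Since $\dim\alpha=2^n$, we have
\[
\alpha\otimes(\qf{1}\perp m\HH)\cong\rho\perp z\rho\perp 2^nm\HH
\cong\rho'\perp z\rho'\perp(2m-1)\times 2^{n-1}\HH.
\]
The forms $\rho'$, $z\rho'$ and $2^{n-1}\HH$ are trace forms by
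Lemma~\ref{LM:trace-forms}.

(ii) The anisotropy follows from Springer's theorem. If $\alpha$ were
admissible over the given field, then $d+1$ applications of
Lemma~\ref{LM:residue} would show that $\rho$ is admissible over $F$. But
$\dim\rho=2^{n-1}$, whereas the dimension of a module over the division
algebra $C$ is divisible by $2^n$.
\end{proof}

\subsection{Two Explicit Examples}

\begin{example}\label{EX:two-two}
Let $F=\Q$, $\sigma=\qf{1,42}$ and $\tau=\qf{2,3}$. The element
$e_1e_2e_3$ is central and its square is $6^2\cdot 7$. Hence $C$ is the
quaternion algebra $(2,3)$ over $\Q(\sqrt 7)$. This is a division algebra,
because $\Q(\sqrt7)$ embeds in $\Q_3$ and $(2,3)$ does not split over
$\Q_3$.

Take $w_1=e_1e_2$, $w_2=e_3$ and $w_3=e_2$. Then $M=\Q(\sqrt3,\sqrt7)$ and
$\pi=\qf{1,2}$. The element $\theta=1+\sqrt3+\sqrt7$ generates $M$ and has
norm $-3$, so $\rho=\qf{1,2,3,6}$ is anisotropic. By
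Proposition~\ref{PR:counterexample}, the Odd Factor Conjecture fails over
$\Q(z)$ for
\[
\alpha=\qf{1,2,3,6}\otimes\qf{1,z}\qquad\text{and}\qquad
\delta=\qf{1,1,-1}.
\]
\end{example}

\begin{example}\label{EX:six}
Let $F=\Q(y)$, $\sigma=\qf{1,7,y,y,y,17y}$ and $t=0$. The elements
\[
y^{-1}e_2e_3,\qquad y^{-1}e_2e_4,\qquad e_1,\qquad y^{-2}e_2e_3e_4e_5
\]
have squares $-1$, $-1$, $-7$, $17$. The first two anticommute, and all
other pairs commute. The $\Q$-algebra $D$ which they generate is therefore
the quaternion algebra $(-1,-1)$ over $\Q(\sqrt{-7},\sqrt{17})$. This field
embeds in $\Q_2$, so $D$ is a division algebra. The element $e_2$
normalizes $D$ and $e_2^2=-y$, so the subring $\bigoplus_{i\geq 0}De_2^i$
of $C$ is a skew polynomial ring over $D$. It is a domain, and every
element of $C$ can be multiplied into it by a nonzero scalar. Thus, $C$ is
a division algebra.

Take
\[
(w_1,\dots,w_5)=(y^{-1}e_1e_2e_3,\ y^{-1}e_1e_4e_5,\ e_1,\
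y^{-1}e_2e_4,\ e_2).
\]
Then $(y_1,\dots,y_5)=(7,119,7,1,y)$ and $M=F(\sqrt7,\sqrt{17})$. The
element $\theta=2+\sqrt7+\sqrt{17}$ generates $M$ and has norm
$-76=-2^2\cdot 19$. By the Hasse--Minkowski theorem, every positive
definite $3$-fold Pfister form over $\Q$ is isometric to $8\times\qf1$.
Hence
\[
\rho\cong\qf{1,7}\otimes\qf{1,1}\otimes\qf{1,19}\otimes\qf{1,y}
\cong 8\times\qf{1,y},
\]
which is anisotropic. By Proposition~\ref{PR:counterexample}, the form
$\alpha=8\times\qf{1,y,z,yz}$ over $\Q(y,z)$ admits no composition with
$\sigma$, while $\alpha\otimes\qf{1,1,-1}$ admits one.
\end{example}

\section{Proof of The Main Theorems}
\label{sec:proof}

We keep assuming that $(s,t)$ is not small. To prove Theorem~\ref{TH:B}, we
make $\alpha\otimes\delta$ admissible by passing to the function field of a
variety $Y$. We control this field by means of two points of $Y$, defined
over different extensions. The first shows that $\alpha$ does not become
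admissible, and the second gives anisotropy and positivity.

\subsection{A Generic Pair}
\label{subsec:generic}

Fix $I_1,\dots,I_n$ as in Notation~\ref{NT:biquadratic}; the conditions on
these sets involve only $s$ and $t$. Let $k$ be a field, let
$y_1,\dots,y_n$ be indeterminates and put $F=k(y_1,\dots,y_n)$. For each
$i$, write $\{i\}=\sum_{j\in J_i}I_j$ and define
\[
c_i=\prod_{j\in J_i}y_j.
\]
Let $(\sigma,\tau)$ be the pair \eqref{EQ:pair}. The map $I\mapsto c_I$
induces a homomorphism to $F^\times/(F^\times)^2$, which by construction
takes $I_j$ to the class of $y_j$. We may therefore choose
$w_j\in F^\times e_{I_j}$ with $\bar w_jw_j=y_j$, in agreement with
Notation~\ref{NT:biquadratic}.

The element $\theta=1+w_1+w_2$ has four distinct conjugates, so it
generates the biquadratic field $M$. Its norm is
\begin{equation}\label{EQ:N}
N=(1+y_2-y_1)^2-4y_2.
\end{equation}
As before, put $\rho=\pi\otimes\qf{1,-N}$.

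\begin{lem}\label{LM:generic}
Let $k'$ be an extension of $k$ and let $F'=k'(y_1,\dots,y_n)$. Then
$C\otimes_FF'$ is a division algebra and $\rho_{F'}$ is anisotropic.
\end{lem}

\begin{proof}
The $w_j$ commute up to sign and satisfy $w_j^2=\pm y_j$, and the products
$w_1^{i_1}\cdots w_n^{i_n}$ with $i_1,\dots,i_n\in\{0,1\}$ form a basis of
$C$. It follows that these products, now with arbitrary exponents
$i_j\geq 0$, form a $k'$-basis of a subring $R$ of $C\otimes_FF'$.
Comparing leading terms in the lexicographic order shows that $R$ is a
domain. Every element of $C\otimes_FF'$ can be multiplied into $R$ by a
nonzero scalar. Thus, $C\otimes_FF'$ is a finite-dimensional algebra
without zero divisors, and hence a division algebra.

As a polynomial in $y_1$, the element $N$ is monic quadratic with
discriminant $16y_2\neq 0$. It is therefore not a square in
$k'(y_1,y_2)$, and $\qf{1,-N}$ is anisotropic over this field. Applying
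Springer's theorem to $y_3,\dots,y_n$ shows that $\rho_{F'}$ is
anisotropic.
\end{proof}

\subsection{A Generic Sum of Trace Forms}

\begin{lem}\label{LM:function-field}
Let $L$ be an extension of $F$ and let $q$ be a form over $L$ of dimension
$2^nh$, where $h\geq 1$. There are a finitely generated extension $E/L$ and
an integer $d\geq 0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $q_E$ is an orthogonal sum of $h$ trace forms over $E$.
\item If $K/L$ is a field extension and $q_K$ is an orthogonal sum of $h$
trace forms over $K$, then $E$ embeds over $L$ in
$K(\!(x_1)\!)\cdots(\!(x_d)\!)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the $L$-variety of $h$-tuples $(a_1,\dots,a_h)$ of symmetric
units of $C\otimes_FL$. It is a nonempty open subset of an affine space.
Let $Y\to X$ be the scheme of isometries from
$T_{a_1}\perp\dots\perp T_{a_h}$ to $q$. This is a torsor over $X$ under
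the smooth group $\uO(q)$, so $Y$ is smooth over $L$. For an extension
$K/L$, we have $Y(K)\neq\emptyset$ if and only if $q_K$ is an orthogonal
sum of $h$ trace forms.

Since $Y\to X$ is flat, the irreducible components of $Y$ correspond to
those of its generic fiber. Geometrically, that fiber has two components,
and any reflection in $\uO(q)(L)$ interchanges them. Thus, either $Y$ is
irreducible, or it is the disjoint union of two components which are
isomorphic over $L$. Let $Y_0$ be a component of $Y$, let $E=L(Y_0)$ and
let $d=\dim Y_0$. The generic point of $Y_0$ gives (i).

Let $K$ be as in (ii). By the previous paragraph, $Y_0$ has a $K$-point.
The completed local ring of $(Y_0)_K$ at this point is
$K[[x_1,\dots,x_d]]$, by smoothness. The morphism from the spectrum of this
ring to $Y_0$ is flat, so it takes the generic point to the generic point.
Therefore, $E$ embeds over $L$ in the fraction field of
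$K[[x_1,\dots,x_d]]$, which is contained in
$K(\!(x_1)\!)\cdots(\!(x_d)\!)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{TH:B}]
Use the pair constructed in \ref{subsec:generic} and write
$\dim\delta=2m+1$. We first treat the case $r=n$. Let $L=F(z)$ and
\[
\alpha=\rho\otimes\qf{1,z}=\pi\otimes\qf{1,-N}\otimes\qf{1,z}.
\]
Let $E$ and $d$ be given by Lemma~\ref{LM:function-field} for
$q=\alpha\otimes\delta_L$ and $h=2m+1$. We check that $\alpha_E$ has the
required properties.

\medskip

\noindent\textit{Proof of (i).}
The form $q_E$ is admissible by Lemma~\ref{LM:function-field}(i). Let
$k'$ be an algebraic closure of $k$, and put
\[
K_1=k'(y_1,\dots,y_n)(\!(z)\!).
\]
By Lemma~\ref{LM:generic}, Proposition~\ref{PR:counterexample} applies over
$k'(y_1,\dots,y_n)$. Since $\delta_{k'}\cong\qf1\perp m\HH$ and $m\geq 1$,
part (i) of that proposition shows that $q_{K_1}$ is a sum of $h$ trace
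forms. Hence $E$ embeds over $L$ in $K_1(\!(x_1)\!)\cdots(\!(x_d)\!)$. By
part (ii) of the proposition, $\alpha$ is anisotropic and not admissible
over this field, so the same is true over $E$.

\medskip

\noindent\textit{Proof of (ii).}
Let $K_2=L(p)$, where $p^2=y_2-z$. This is the rational function field
\[
K_2=k(p,y_1,z,y_3,\dots,y_n),\qquad\text{with } y_2=p^2+z.
\]
Over $K_2$, the element $-z=p^2-y_2$ is the norm of $p+w_2\in K_2[w_2]$.
By transitivity of the norm, $N$ is a norm from $K_2[w_1]$. According to
Lemma~\ref{LM:trace-forms}(iii), the form $\alpha_{K_2}$ is a trace form.
Diagonalizing $\delta$, we see that $q_{K_2}$ is a sum of $h$ trace forms.
We thus obtain an embedding over $L$
\begin{equation}\label{EQ:embedding}
E\hookrightarrow K_2(\!(x_1)\!)\cdots(\!(x_d)\!).
\end{equation}

Suppose that $\delta$ is anisotropic. By \eqref{EQ:embedding} and
Springer's theorem, it suffices to show that $q_{K_2}$ is anisotropic. By
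\eqref{EQ:N}, the value of $N\in k[p,y_1,z]$ at $z=0$ is
\[
N_0=\bigl((1+p)^2-y_1\bigr)\bigl((1-p)^2-y_1\bigr).
\]
This is a uniformizer at the place $y_1=(1+p)^2$ of $k(p)(y_1)$. The
residue field at that place is $k(p)$, over which $\delta$ is anisotropic.
Hence $\qf{1,-N_0}\otimes\delta$ is anisotropic over $k(p,y_1)$. Applying
Springer's theorem to $z$ and then to $y_3,\dots,y_n$, we conclude that
\[
q_{K_2}\cong\qf{1,-N}\otimes\delta\otimes\qf{1,z}\otimes\pi
\]
is anisotropic.

\medskip

\noindent\textit{Proof of (iii).}
Extend the given ordering of $k$ to $K_2$ so that the algebraically
independent elements $p$, $y_1-1$, $z-1$, $y_3-1,\dots,y_n-1$ are
infinitesimal over $k$. Then $z$ and all the $y_j$, including
$y_2=p^2+z$, are infinitely close to $1$, and $N$ is infinitely close to
$-3$. Thus, $\sigma$, $\tau$ and $\alpha$ are positive definite. Extend
this ordering to $K_2(\!(x_1)\!)\cdots(\!(x_d)\!)$ and restrict it to $E$
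along \eqref{EQ:embedding}.

\medskip

To pass from $r$ to $r+1$, replace $E$ with a rational function field
$E(z')$ and $\alpha$ with $\alpha\otimes\qf{1,z'}$. The product with
$\delta$ remains admissible, and the new form is not admissible by
Lemma~\ref{LM:residue}. The assertions about anisotropy persist by
Springer's theorem, and (iii) persists on taking $z'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:A}]
If $(s,t)$ is small, then the conjecture holds by Theorem~\ref{TH:small}.
Otherwise, it fails by Theorem~\ref{TH:B}(i).
\end{proof}

\end{document}
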